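\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Oblique wave interactions by monotonicity]{Oblique wave interactions of Bethe-Zel'dovich-Thompson fluids in a divergent duct: a proof by monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Nonconvex equation of state; divergent duct; rarefaction shock; hodograph transformation}

\begin{abstract}
Lai has stated thirteen theorems on global piecewise smooth supersonic flows of a nonconvex gas in a divergent duct, one for each pair of corner waves. We treat all of them with two lemmas. One carries a shock across the duct by an ordinary differential equation. The other continues the flow behind it by a linear system with nonnegative coefficients. Eight of the theorems are recovered with no further hypothesis. For the other five, both Lai's argument and ours need a hypothesis missing from the statements: no wave reflected from a wall may overtake a transonic shock. We give a sufficient condition for this. We also show that without it one of the five fails for flows whose shocks are all rarefaction shocks.
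\end{abstract}
\maketitle

\section{Introduction}

A uniform supersonic stream that enters a divergent duct is turned by one wave at each corner of the inlet. For a convex gas these waves are expansion fans, and their interactions and reflections produce a global continuous flow; see \cite{CF,CQ,WX}. In a Bethe-Zel'dovich-Thompson (BZT) fluid the isentropes have a concave portion, and the corner waves may contain rarefaction shocks.

We consider the steady potential flow equations
\begin{equation}\label{E}
(\rho u)_x+(\rho v)_y=0,\qquad u_y-v_x=0,\qquad \tfrac12q^2+h(\tau)=\tfrac12u_0^2+h(\tau_0),
\end{equation}
where $u+iv=qe^{i\sigma}$, $\tau=1/\rho$ and $h'=\tau p'$. The domain is
\[
\Sigma=\{x>0,\ -1+x\tan\theta_-\le y\le 1+x\tan\theta_+\},\qquad -\tfrac\pi2<\theta_-<0<\theta_+<\tfrac\pi2,
\]
with corners $B=(0,1)$ and $D=(0,-1)$. The conditions are
\begin{equation}\label{BC}
(u,v,\tau)=(u_0,0,\tau_0)\ \text{ at } x=0,\qquad \rho v=\rho u\tan\theta_\pm\ \text{ on the walls}.
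\end{equation}
As in \cite{Lai}, we assume the following.
\begin{description}
\item[(A)] $p\in C^2(0,\infty)$ and $p'<0$. Also $p''<0$ on an interval $(\tau_1^i,\tau_2^i)$ and $p''>0$ outside its closure. Finally $p'(0+)=-\infty$, and $\tau^{\gamma+1}p'$ has a finite limit at infinity for some $\gamma>1$.
\item[(H1)] $q>c:=\tau\sqrt{-p'}$ for $\tau\ge\tau_0$.
\end{description}
Hypothesis (H2) of \cite{Lai}, which restricts the characteristic angles, is not needed. A solution is \emph{piecewise smooth} if it is $C^1$ off finitely many arcs and has one-sided limits on them. It may contain wedges of vacuum bounded by streamlines. As in \cite{Lai}, all shocks must be rarefaction shocks satisfying Liu's condition.

Composite waves for nonconvex gases go back to Wendroff \cite{Wen} and Liu \cite{Liu}. Vimercati, Kluwick and Guardone \cite{VKG1,VKG2} classified the oblique waves and the shock interactions of BZT fluids. An expansion corner produces a fan ($f$), a shock ($s$), or a composite wave $fs$, $sf$ or $fsf$. Lai \cite{Lai} studied \eqref{E}--\eqref{BC} for thirteen pairs of such waves. That proof uses characteristic decompositions, several kinds of boundary value problem, comparisons of curvatures, and a separate discussion of each pair. Lai and Sheng \cite{LS} treat self-similar flows by related methods.

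Our main result, Theorem \ref{main}, covers the thirteen cases. \emph{In five of them it falls short of the wording of \cite{Lai}}, because we assume:
\begin{description}
\item[(N)] No wave reflected from a wall overtakes a transonic shock of its own family.
\end{description}
The proofs in \cite[\S5.4, \S\S5.10--5.13]{Lai} use (N) tacitly: they keep a constant state or a simple wave behind each transonic shock. So our theorem applies whenever those constructions are valid. The omission is not harmless, since Proposition \ref{counter} gives data for which the theorem of \cite[\S5.4]{Lai} fails. We do not know whether global solutions with compression shocks exist when (N) is violated.

The proof rests on one observation. In every case the duct is crossed by a nowhere timelike curve on which the gas is already convex and both Riemann invariants are monotone. Everything downstream of such a curve comes from one linear problem.

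Several ingredients are borrowed. Potential--stream coordinates are classical. Wang and Xin \cite{WX} used them, with the same monotonicity condition, for smooth polytropic flows. The weight $\sqrt\lambda$ in Section 4 is Lax's \cite{Lax}, and our exclusion of vacuum is a hodograph form of the density bounds of Lin \cite{Lin} and Chen \cite{Chen}. The hodograph treatment of sonic shocks, its inversion by monotonicity, and the transition from transonic to post-sonic shocks are found in \cite{Lai,Lai3,Lai4,LS}. No result of these papers is used in the proofs.

In Section 2 we transfer the problem to a strip. In Section 3 we describe the elementary waves. Section 4 solves the boundary value problem downstream, and Section 5 proves the main theorem. Section 6 concerns (N) and is not needed for that proof.

\section{Systems of potential flow}

\subsection{Potential--stream coordinates}
Regard $q$ and the Mach angle $A=\arcsin(c/q)$ as functions of $\tau$. Then $q'/q=\sin^2A/\tau$. By (A), $q$ is bounded and $A\to0$ as $\tau\to\infty$. Put $M=\rho_0u_0$ and
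\[
M\,dt=u\,dx+v\,dy,\qquad M\,dz=\rho(u\,dy-v\,dx),
\]
with $(t,z)=(0,y)$ at the inlet. Equivalently,
\begin{equation}\label{dz}
d(x+iy)=Mq^{-1}e^{i\sigma}(dt+i\tau\,dz).
\end{equation}
The problem becomes one in the strip $t>0$, $|z|<1$:
\begin{equation}\label{strip}
(i\tau q^{-1}e^{i\sigma})_t=(q^{-1}e^{i\sigma})_z,\qquad (\sigma,\tau)|_{t=0}=(0,\tau_0),\qquad \sigma|_{z=\pm1}=\theta_\pm .
\end{equation}

\begin{lem}\label{back}
Let $(\sigma,\tau)$ be a piecewise smooth weak solution of \eqref{strip} with $\theta_-\le\sigma\le\theta_+$ and $\tau\ge\tau_0$. Allow finitely many slits $\{z=z_*,\ t\ge t_*\}$, on each side of which $\tau\to\infty$ and $\sigma$ tends to a constant. Then it defines a solution of \eqref{E}--\eqref{BC} in $\Sigma$, whose vacuum wedges correspond to the slits.
\end{lem}
\begin{proof}
The function $x+iy=iz+M\int_0^tq^{-1}e^{i\sigma}dt$ satisfies \eqref{dz}. Since $x_t$ lies between two positive constants, $(x,z)$ are global coordinates. In them $y_x=\tan\sigma$ and $y_z=M\tau/(q\cos\sigma)>0$. So the map is one-to-one and sends $z=\pm1$ to the walls. By dominated convergence, the sides of a slit go to two rays from one point, and we put vacuum between them. The forms $dt$ and $dz$ are closed, which is the weak form of \eqref{E}.
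\end{proof}

\subsection{Riemann invariants}
Define
\[
\lambda=\frac{\tan A}{\tau},\qquad \nu=\int^\tau\lambda\cos^2A\,d\tau,\qquad r=\nu+\sigma,\qquad s=\nu-\sigma .
\]
We write $\nu_0=\nu(\tau_0)$ and $\nu_\infty=\nu(\infty)$, which is finite by (A). For smooth flows, \eqref{strip} reads
\begin{equation}\label{RI}
r_t-\lambda r_z=0,\qquad s_t+\lambda s_z=0 .
\end{equation}
Thus $s$ is constant on the curves $C_+$: $dz/dt=\lambda$, and $r$ on the curves $C_-$: $dz/dt=-\lambda$. From $\lambda^{-2}=-q^2/p'-\tau^2$ we get $(\lambda^{-2})'=q^2p''/p'^2$. Hence
\[
\kappa:=-\frac1{4\lambda}\frac{d\lambda}{d\nu}
\]
is continuous and has the sign of $p''$. The reflection $(z,\sigma)\mapsto(-z,-\sigma)$ exchanges the two families.

\section{Oblique waves around the sharp corner}

\subsection{Oblique shocks}
A 2-shock has speed $dz/dt=\mu>0$, and a 1-shock is its mirror image. Subscripts $f$ and $b$ denote the front and back states. By \eqref{dz}, the jump condition says that $q^{-1}e^{i\sigma}(1+i\mu\tau)$ is continuous. For $\tau_f=a$ and $\tau_b=b$ this gives
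\begin{equation}\label{RH}
\mu(a,b)^2=-\frac{[q^{-2}]}{[\tau^2q^{-2}]},\qquad \sigma_f-\sigma_b=\Theta(a,b):=\arctan\mu b-\arctan\mu a .
\end{equation}
Since $-d(q^{-2})=\lambda^2d(\tau^2q^{-2})$ and $\tau/q$ increases, $\mu^2$ is a mean of $\lambda^2$ over $[a,b]$. Therefore
\begin{equation}\label{mean}
\operatorname{sgn}\partial_b\mu=\operatorname{sgn}(\lambda(b)-\mu),\qquad \operatorname{sgn}\partial_a\mu=\operatorname{sgn}(\mu-\lambda(a))\qquad(a<b).
\end{equation}

\begin{lem}\label{k}
We have $\partial_b\Theta=k(a,b)\nu'(b)$ and $\partial_a\Theta=-k(b,a)\nu'(a)$, where
\[
k(a,b)=\frac{a\mu^2+b\lambda(b)^2}{(a+b)\mu\lambda(b)}=1+\frac{(\lambda(b)-\mu)(b\lambda(b)-a\mu)}{(a+b)\mu\lambda(b)}>0 .
\]
\end{lem}
\begin{proof}
Differentiate the logarithm of the jump condition in $b$, multiply by $(1+i\mu a)(1+i\mu b)$, and take real parts. The derivative of $\mu$ drops out, leaving
\[
\mu(a+b)\,\partial_b\Theta=a\mu^2+(1-\mu^2ab)\,b^{-1}\sin^2A(b)=(a\mu^2+b\lambda(b)^2)\cos^2A(b).
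\]
The second formula follows from $\Theta(a,b)=-\Theta(b,a)$.
\end{proof}

With $k_b=k(\tau_f,\tau_b)$ and $k_f=k(\tau_b,\tau_f)$, it follows that along a 2-shock
\begin{equation}\label{diff}
dr_b=d\sigma_f+k_f\,d\nu_f+(1-k_b)\,d\nu_b,\qquad ds_b=2\,d\nu_b-dr_b .
\end{equation}

Let $m^2(a,b)$ be the slope of the chord of the graph of $-2h$ against $\tau^2$. A shock with $a<b$ is \emph{admissible} (Liu's condition) if $m(a,\tau)\le m(a,b)$ for $a<\tau<b$. As $\mu^2=m^2/(q(a)^2-a^2m^2)$, we may replace $m$ by $\mu$ here. The graph has slope $-p'$, so it is concave, then convex, then concave. Its double tangent touches it at points $\tau_1^e<\tau_1^i$ and $\tau_2^e>\tau_2^i$.

\begin{lem}\label{adm}
There are nonincreasing functions $\chi\le\psi$ on $[\tau_1^e,\tau_2^i)$, with $\psi\in C^1$, $\psi>\tau_2^i$ and $\chi(\tau_1^e)=\psi(\tau_1^e)=\tau_2^e$, such that a shock from $a$ in this interval to $b>a$ is admissible exactly when $\chi(a)\le b\le\psi(a)$. Such a shock satisfies
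\[
\lambda(a)\le\mu\le\lambda(b),\qquad k(a,b)\ge1 .
\]
Moreover $\mu=\lambda(a)$ exactly when $b=\chi(a)$, and $\mu=\lambda(b)$ exactly when $b=\psi(a)$. In the latter case $k(a,b)=1$.
\end{lem}
\begin{proof}
By \eqref{mean}, $\mu(a,\cdot)$ first decreases if $a<\tau_1^i$. It then increases up to a point $\psi(a)>\tau_2^i$, and decreases afterwards. Its value at $\psi(a)$ is at least $\lambda(a)$ because $a\ge\tau_1^e$. Let $\chi(a)$ be the first point where it regains the value $\lambda(a)$, and put $\chi(a)=\tau_1^i$ if $a\ge\tau_1^i$. The admissible $b$ are the running maxima, which gives the stated interval. Differentiating $\mu(a,\psi)=\lambda(\psi)$ and $\mu(a,\chi)=\lambda(a)$ and using \eqref{mean} gives the monotonicity. The claims on $k$ follow from Lemma \ref{k}.
\end{proof}

The shock is \emph{pre-sonic} if $b=\chi(a)$, \emph{post-sonic} if $b=\psi(a)$, and \emph{transonic} if $b<\psi(a)$. So, for us, a pre-sonic shock with $b<\psi(a)$ counts as transonic. We call the shock \emph{strong} if $b\ge\tau_2^i$.

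\subsection{Oblique waves around the corners}
In a fan centered at $D$ we have $z+1=\lambda(\tau)t$, and $r$ is constant. For $\tau_0<\tau_2^i$, a corner wave consists of a \emph{leading fan} from $\tau_0$ to a value at most $\tau_1^i$, an admissible shock, and a \emph{trailing fan}. Some of these may be absent. A shock that follows a fan is pre-sonic, and one that precedes a fan is post-sonic. We write $\tau_1$ and $\tau_2$ for the values at the walls behind the waves from $B$ and $D$.

A centered expansion from $a>\tau_1^i$ to $b\ge a$ turns the flow by an angle $W(a,b)$. If $a\ge\tau_2^i$, then $W=\nu(b)-\nu(a)$. Otherwise
\[
W=\Theta(a,b_*)+\nu(b)-\nu(b_*),\qquad b_*=\min\{b,\psi(a)\}.
\]
By Lemma \ref{k}, $W$ is continuous and strictly increasing in $b$.

\section{A hyperbolic boundary value problem}

A \emph{front} is a continuous graph $\Gamma$: $t=T(z)$, $|z|\le1$, carrying states $(r,s)$ with $\tau_2^i\le\tau<\infty$. The functions $T,r,s$ are $C^1$ inside each of finitely many intervals, and:
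\begin{description}
\item[(F1)] $\lambda|T'|\le1$;
\item[(F2)] $r$ is nondecreasing and $s$ is nonincreasing, jumps being allowed;
\item[(F3)] $\sigma\ge\theta_-$ at $z=-1$ and $\sigma\le\theta_+$ at $z=1$.
\end{description}
For regularity we also ask that, inside each interval, each of $1+\lambda T'+r'$ and $1-\lambda T'-s'$ is either positive throughout or zero throughout. A front may contain characteristics and post-sonic shocks.

We extend a front to all $z$ by repeated reflection, making $T$ and $\nu$ even and $\sigma-\theta_\pm$ odd about $z=\pm1$. By (F3), the extension satisfies (F1) and (F2). Also $r\to\pm\infty$ and $s\to\mp\infty$ as $z\to\pm\infty$.

\begin{lem}\label{front}
For every front there is a continuous, piecewise $C^1$ solution of \eqref{RI} in $t>T(z)$, $|z|\le 1$, with $\tau\ge\tau_2^i$, which satisfies the wall conditions and takes the data on $\Gamma$ away from the jumps. In it $\sigma$ is nondecreasing in $z$. The only vacuum consists of slits as in Lemma \ref{back}, issuing from those jumps of the extended front where $r(z+)+s(z-)\ge2\nu_\infty$.
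\end{lem}

\begin{proof}
\emph{Step 1: characteristic coordinates.}
Fill in each jump, at fixed $(t,z)$, by first raising $r$ and then lowering $s$. On the completed curve put
\[
d\eta=dr+(dz+\lambda\,dt)\ge0,\qquad d\xi=ds-(dz-\lambda\,dt)\le0 .
\]
This traces a monotone curve $\Lambda$ in the $(\xi,\eta)$-plane, parametrized by $\ell=\eta-\xi$. Write $t_0(\ell)$, $z_0(\ell)$, $\lambda_0(\ell)$ for the data on it. We have $r=r(\eta)$ and $s=s(\xi)$ with $0\le r',s'\le1$. These derivatives are continuous except at the values taken at the ends of the pieces, which we call \emph{exceptional}.

From each point of $\Lambda$ draw the open ray in the direction $(1,1)$. Let $\Omega$ be the part of the union of the rays where $r(\eta)+s(\xi)<2\nu_\infty$. There $\nu=(r+s)/2\ge\nu(\tau_2^i)$, so $\kappa\ge0$.

\emph{Step 2: the linear problem.}
The hodograph equations are $z_\xi=-\lambda t_\xi$ and $z_\eta=\lambda t_\eta$. Write
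\begin{equation}\label{forms}
dt=\frac{U\,d\xi+V\,d\eta}{2\sqrt\lambda},\qquad dz=\frac{\sqrt\lambda}2(V\,d\eta-U\,d\xi).
\end{equation}
These forms are closed, and agree with the data on $\Lambda$, if
\begin{equation}\label{UV}
U_\eta=\kappa s'V,\qquad V_\xi=\kappa r'U,\qquad U|_\Lambda=\frac{1-s'}{\sqrt\lambda},\qquad V|_\Lambda=\frac{1-r'}{\sqrt\lambda}.
\end{equation}
The past of a point of $\Omega$ is a compact curvilinear triangle, on which the coefficients are bounded. So Picard iteration solves this Volterra system, and it gives $U,V\ge0$. The function $U$ is continuous at nonexceptional $\xi$, and $V$ at nonexceptional $\eta$. Then \eqref{forms} defines a locally Lipschitz map $X=(t,z)$ on $\Omega$, with the right values on $\Lambda$.

In fact $U,V>0$. Suppose $U(\xi,\eta)=0$ with $\xi$ nonexceptional. Then $s'(\xi)=1$, so $\nu>\nu(\tau_2^i)$ and $\kappa>0$ on the vertical segment down to $\Lambda$. Hence $V=0$ almost everywhere on that segment. By the same reasoning, $U=0$ almost everywhere on the horizontal segments from there to $\Lambda$. So the data in \eqref{UV} vanish on the base of the past triangle, and this base lies within one filled jump. But along the base $\xi$ decreases before $\eta$ has finished increasing, contrary to the order of filling. The proof for $V$ is symmetric.

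Thus in $\Omega$ the function $t$ increases strictly in $\xi$ and $\eta$, while $z$ decreases strictly in $\xi$ and increases strictly in $\eta$.

\emph{Step 3: $t\to\infty$ at the end of each ray in $\Omega$.}
Let $(\xi_*,\eta_*)$ be the end, so that $\nu=\nu_\infty$ there. Let $S=[\xi_*-\delta,\xi_*)\times[\eta_*-\delta,\eta_*)\subset\Omega$ be a small square.

Suppose first that $s$ is constant just left of $\xi_*$. Then $\lambda\to0$ uniformly in $\xi$ as $\eta\to\eta_*$, while $U$ is positive and nondecreasing in $\eta$. Integrating $t_\xi=U/(2\sqrt\lambda)$ over a fixed interval gives the claim. The same works if $r$ is constant just below $\eta_*$.

Otherwise the closed bottom and left sides of $S$ lie in $\Omega$. On the bottom side $U\ge s'\int\kappa V\,d\eta\ge\epsilon s'/\sqrt\lambda$ for some $\epsilon>0$. Likewise $V\ge\epsilon r'/\sqrt\lambda$ on the left side. The pair $(s',r')/\sqrt\lambda$ solves the differential equations in \eqref{UV}, so by positivity both inequalities hold throughout $S$. Along the ray this gives $dt\ge\epsilon\,d\nu/\lambda=\epsilon\cos^2A\,d\tau$, whose integral diverges.

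\emph{Step 4: inversion.}
Fix $\bar t$. Let $I$ be a component of the set of $\ell$ where $\nu<\nu_\infty$ and $t_0<\bar t$. By Step 3, the ray from $\ell\in I$ contains exactly one point $Z(\ell)$ with $t=\bar t$, and $Z$ is continuous. By Step 2, $\xi$ decreases and $\eta$ increases along $Z$, so $z\circ Z$ is strictly increasing. On a ray $|dz|\le\lambda\,dt$ and $\lambda$ is nonincreasing. Hence
\[
|z(Z(\ell))-z_0(\ell)|\le\lambda_0(\ell)\,(\bar t-t_0(\ell)).
\]
The right side is bounded. It tends to $0$ at each finite end of $I$, because there either $t_0\to\bar t$ or $\lambda_0\to0$. So $z\circ Z$ maps $I$ onto the open interval between the end values of $z_0$.

It follows that $X$ is a continuous bijection, hence a homeomorphism, from $\Omega$ onto $\{t>T(z)\}$ minus the slits. Its Jacobian is $UV/2>0$ off the exceptional lines, so there $(r,s)\circ X^{-1}$ is $C^1$ and solves \eqref{RI}. Being continuous across these lines, it is a weak solution.

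At an end of $I$ where $\lambda_0\to0$, the state at $Z(\ell)$ tends to that of the end point of $\Lambda$, since $r\ge r|_\Lambda$, $s\ge s|_\Lambda$ and $r+s<2\nu_\infty$. This gives the behavior at the slits. If $X(Z_n)$ tends to a point of $\Gamma$ that is not a jump, then $Z_n$ can accumulate neither in $\Omega$ nor, by Step 3, at vacuum. So the data are attained.

Along $Z$ the angle $\sigma=(r-s)/2$ is nondecreasing. The construction commutes with the reflections, so the wall conditions hold and $\theta_-\le\sigma\le\theta_+$ in the strip. Hence $r,s$, and with them $\xi,\eta$, are bounded there, and only finitely many exceptional lines occur.
\end{proof}

\section{Oblique wave interactions within the divergent duct}

Case $n$ in the following table is the theorem of \cite[\S5.$n$]{Lai}.

\begin{center}\small
\begin{tabular}{c|c|l}
case & waves at $B$, $D$ & hypotheses\\ \hline
1 & $f$, $f$ & $\tau_0>\tau_2^i$\\
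2 & $sf$, $sf$ & $\tau_1^e<\tau_0<\tau_2^i$\\
3 & $s$, $sf$ & $\tau_1^i<\tau_0<\tau_2^i$\\
$4^*$ & $s$, $s$ & $\tau_1^i<\tau_0<\tau_2^i$\\
5 & $fsf$, $fsf$ & $0<\tau_1^e-\tau_0<\varepsilon$\\
6 & $f$, $sf$ & $\tau_1^e<\tau_0<\tau_1^i$\\
7 & $fs$, $sf$ & $\tau_1^e<\tau_0<\tau_1^i$\\
8 & $fsf$, $fs$ & $0<\tau_1^e-\tau_0<\varepsilon$\\
9 & $fsf$, $f$ & $0<(\tau_1^e-\tau_0)/(\tau_2-\tau_0)<\varepsilon'$\\
$10^*$ & $fs$, $f$ & $\tau_0<\tau_1^i$, \ $\tau_1>\tau_2^i$, \ $(\chi^{-1}(\tau_1)-\tau_0)/(\tau_2-\tau_0)<\varepsilon'$\\
$11^*$ & $f$, $s$ & $\tau_1^e<\tau_0<\tau_1^i$, \ $\tau_2>\tau_2^i$\\
$12^*$ & $fs$, $s$ & $\tau_1^e<\tau_0<\tau_1^i$, \ $\tau_2>\tau_2^i$\\
$13^*$ & $fs$, $fs$ & $\tau_0<\tau_1^i$, \ $\min\{\tau_1,\tau_2\}>\tau_2^i$, \ $\chi^{-1}(\tau_1)-\tau_0<\varepsilon$
\end{tabular}
\end{center}

Here $\varepsilon>0$ depends only on $p$ and on positive lower bounds for $A$ and $\frac\pi2-A$ on $[\tau_0,\tau_2^e]$, and $\varepsilon'=\varepsilon\cdot(\tau_2-\tau_0)$. The statements in \cite{Lai} leave the thresholds unspecified; the argument given there for cases 9 and 10 also fixes $\tau_2$ first.

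\begin{thm}\label{main}
Assume {\rm(A)} and {\rm(H1)}, and in the starred cases assume {\rm(N)}. Then in each of the thirteen cases, problem \eqref{E}--\eqref{BC} has a global piecewise smooth supersonic solution in $\Sigma$ whose shocks are admissible rarefaction shocks. In case 1 the solution is continuous, and it has no vacuum if $\max\{\theta_+,-\theta_-\}<\nu_\infty-\nu_0$.
\end{thm}

By Lemmas \ref{back} and \ref{front}, it suffices to construct the flow up to a front. In the flows below $\sigma$ is nondecreasing in $z$ and $\tau\ge\tau_0$, as Lemma \ref{back} requires. Trailing fans need no separate treatment, since Lemma \ref{front} produces them.

In case 1 the inlet is itself a front. Its jumps at the walls have $r(z+)+s(z-)=2\nu_0+2|\theta_\pm|$, which gives the assertion about vacuum.

\subsection{Propagation of a strong shock}
Let a strong 2-shock leave the lower wall, and let $s^*$ be the initial value of $s_b$. We continue it through a given flow by the rule
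\begin{equation}\label{rule}
\frac{dz}{dt}=\mu(\tau_f,\tau_b),\qquad \tau_b=\max\{b\le\psi(\tau_f):\ \nu(b)+\Theta(\tau_f,b)-\sigma_f\le s^*\},
\end{equation}
with $\sigma_b$ given by \eqref{RH}. In words, we keep $s_b=s^*$ for as long as this is admissible.

\begin{lem}\label{shock}
Suppose that along this curve, up to a point $G$, the functions $\sigma_f$ and $\tau_f\in[\tau_1^e,\tau_2^i)$ are nondecreasing and piecewise $C^1$, with jumps allowed. Suppose that on each piece they are constant or $\sigma_f'>0$. Then the shock is admissible and strong, and $\mu$ is nondecreasing.

Under {\rm(N)}, the flow behind the shock can be constructed up to a curve $\Gamma_-$ from the lower wall to $G$, which has the properties of a front on its interval and carries the back state at $G$.
\end{lem}
\begin{proof}
At a jump we interpolate $(\sigma_f,\tau_f)$ linearly. By Lemma \ref{k}, the root $b$ of $\nu(b)+\Theta(\tau_f,b)-\sigma_f=s^*$ is nondecreasing along the curve, while $\chi(\tau_f)$ and $\psi(\tau_f)$ are nonincreasing. So there is a point $H$, possibly an end point, with the following property. Before $H$ we have $s_b=s^*$, and $\tau_b\in[\chi(\tau_f),\psi(\tau_f))$ is nondecreasing. After $H$ we have $\tau_b=\psi(\tau_f)$. The first assertions follow from Lemma \ref{adm} and \eqref{mean}.

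After $H$ we have $\mu=\lambda_b$, $k_b=1$ and $d\nu_b\le0$. Then \eqref{diff} gives $dr_b\ge0\ge ds_b$. So this part of the shock, including any jump at $H$, satisfies (F1) and (F2), and we include it in $\Gamma_-$. If $H$ is the initial point we are done, since $\sigma_b\ge\theta_-$ there.

Otherwise the initial back state has $\sigma=\theta_-$. From the point of the shock at each time $t'<t_H$ draw the line of slope $-\lambda_b(t')$, carrying the back state. At a jump draw a centered fan. As $\lambda_b$ is nonincreasing, these lines do not cross, and they form a simple wave with $s=s^*$. Let the backward $C_+$ curve from $H$ meet the line from $t'$ at time $t'+d(t')$. Then $2\lambda_bd'+\lambda_b'd=\mu-\lambda_b$, so
\begin{equation}\label{d}
d(t')=\frac1{\sqrt{\lambda_b(t')}}\int_{t'}^{t_H}\frac{\lambda_b-\mu}{2\sqrt{\lambda_b}}\,dt\ \ge0 .
\end{equation}
Thus this curve lies behind the shock. On it $s$ is constant and $r$ is nondecreasing.

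Let $(t_1,z_1)$ be the point up to which the back state keeps its initial value. Condition (N) says that $\lambda_b(t_1)\,d(t_1)\le1+z_1$. That is, the $C_+$ curve reaches the wall within the initial constant state, where $\sigma=\theta_-$. We take this curve as the rest of $\Gamma_-$.
\end{proof}

Condition (N) is void here if the shock is post-sonic from the start, or if its front state is constant.

Suppose such a shock meets a strong 1-shock at $G$, and that the mirror image of Lemma \ref{shock} gives a curve $\Gamma_+$ from $G$ to the upper wall. Let $\tau',\tau''$ be the two back values. Since $k\ge1$ on the admissible interval,
\[
|\nu(\tau')-\nu(\tau'')|\le|\Theta(\tau_f,\tau')-\Theta(\tau_f,\tau'')|\le\Theta(\tau_f,\tau')+\Theta(\tau_f,\tau'').
\]
The right side is the jump of $\sigma$ at $G$. So (F2) holds there, and $\Gamma_-\cup\Gamma_+$ \emph{is a front}.

\subsection{Interaction of a strong shock with a corner wave}\label{cross}
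Let a strong 2-shock enter the undisturbed wave from $B$, and continue it by \eqref{rule}. In a leading fan $(z-1)/t$ increases along the shock, so $\tau_f$ and $\sigma_f$ increase. In a constant state they are constant. At a 1-shock that is not strong they jump upward, and that 1-shock ends there.

Hence Lemma \ref{shock} applies until the shock meets either a strong 1-shock or the upper wall. In the first event the 1-shock is still straight, and we have just obtained a front. In the second event $\Gamma_-$ is a front, because $\sigma_b<\sigma_f=\theta_+$ at the wall.

This proves cases 2, 3, 6, 7, 11 and 12. In the first four the 2-shock is post-sonic, so (N) is not used.

\subsection{Interaction of two leading fans}
We treat cases 5, 8, 9, 10 and 13. Let the leading fans at $D$ and $B$ end at $a_-$ and $a_+$, and put $e_\pm=\nu(a_\pm)-\nu_0$. After a reflection we may assume that $e_-\le e_+$, that $e_-$ is small, and that the fan at $D$ is followed by a strong pre-sonic shock. Then $a_-$ lies in $[\tau_1^e,\chi^{-1}(\tau_2^i)]$, hence away from $\tau_1^i$. Below, $C$ denotes constants with the same dependence as $\varepsilon$.

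Prolong both fans if necessary, and consider their interaction on the square $\nu_0\le r,s\le\nu_0+\delta$. Here $\delta$ is small but independent of $e_-$. On the sides $r=\nu_0$ and $s=\nu_0$, which are characteristics crossing the fans, we have $t=(\lambda(\tau_0)\lambda)^{-1/2}$. So $t_s=\kappa t$ on the first side and $t_r=\kappa t$ on the second. With these data, \eqref{forms} and the differential equations in \eqref{UV}, for $(\xi,\eta)=(s,r)$, give
\[
C^{-1}\le\kappa,\ t_r,\ t_s\le C .
\]
The map $(s,r)\mapsto(t,z)$ is one-to-one, since $t$ or $z$ is strictly monotone on each segment. So it defines a smooth flow.

The 2-shock enters the square at $(s,r)=(\nu_0+2e_-,\nu_0)$, where $\mu=\lambda$. In these coordinates \eqref{rule} reads
\[
\frac{ds}{dr}=-\frac{\mu-\lambda}{\mu+\lambda}\,\frac{t_r}{t_s}.
\]
As long as $\sigma_f,\tau_f$ are not below their initial values, $\mu$ is a Lipschitz function of $(s,r)$. So $|\mu-\lambda|\le C\delta$, and $|ds/dr|\le\frac12$ for small $\delta$. Therefore $t$, $\sigma_f$ and $\nu_f$ increase along the shock, with $d\nu_f/dr\ge\frac14$, and Lemma \ref{shock} applies. It gives $\mu\ge\lambda(a_-)$, whence
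\[
\mu-\lambda\ge\lambda(a_-)-\lambda(\tau_f)\ge C^{-1}(r-\nu_0),\qquad s\le\nu_0+2e_--C^{-1}(r-\nu_0)^2 .
\]
So the path reaches the side $s=\nu_0$ at some $r=\nu_0+r_*$ with $r_*\le C\sqrt{e_-}<\delta$.

If $2e_+\ge r_*$, the shock leaves the interaction region there. Since $\mu\ge\lambda_f$, it then runs into the undisturbed wave from $B$, and Section \ref{cross} applies. In cases 9 and 10 this always happens, because $e_+\ge C^{-1}\sqrt{e_-/\varepsilon}$.

If $2e_+<r_*$, we are in case 5, 8 or 13, and the wave from $B$ also contains a strong pre-sonic shock. (In case 8 this is because $a_+$ is close to $\tau_1^e$.) By symmetry, its path starts at $(\nu_0,\nu_0+2e_+)$ and satisfies $-\frac12\le dr/ds\le0$. It starts below the first path, and at $s=\nu_0+2e_-$ it has $r\ge\nu_0+2e_+-e_->\nu_0$. So the two shocks meet in the square, and we obtain a front $\Gamma_-\cup\Gamma_+$. In this event (N) holds automatically: \eqref{d} gives $d(t_1)\le C\delta$, while $|z_1|\le C\delta$.

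In cases 5, 8 and 9 the 2-shock is post-sonic from the start, so (N) has not been assumed.

\subsection{Interaction of shock waves}
Only case 4 remains. Call a \emph{round} the passage of two waves, one from each wall, into a constant state $\tau\in(\tau_1^i,\tau_2^i)$. If either wave has a strong shock, Section \ref{cross} or its mirror image applies.

Otherwise two shocks, with back values $\tau',\tau''<\tau_2^i$, meet at a point $G$. The state $\tau_m$ between the outgoing waves must satisfy
\[
W(\tau',\tau_m)+W(\tau'',\tau_m)=\theta_+-\theta_-=\Theta(\tau,\tau')+\Theta(\tau,\tau'').
\]
Say $\tau'\le\tau''$. At $\tau_m=\tau''$ the left side is $\Theta(\tau',\tau'')<\Theta(\tau,\tau'')$. So there is a root $\tau_m>\tau''$, or else the outgoing waves are separated by vacuum ($\tau_m=\infty$). Let their shocks reach the upper wall at $E$ and the lower wall at $F$.

If $\tau_m<\tau_2^i$, the reflections at $E$ and $F$ are corner problems with positive turning angles. By (N) the reflected waves meet head on, so a new round begins. This happens only finitely often, because $\theta_+-\theta_-\le2\Theta(\tau,\tau_m)\le C(\tau_m-\tau)$.

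If $\tau_m\ge\tau_2^i$, draw the backward $C_+$ curve from $E$ and the backward $C_-$ curve from $F$ in the self-similar solution centered at $G$. For a post-sonic shock, this curve is the shock itself with its back state. By (N), each curve reaches the opposite shock before it reaches a wall, so the two curves meet. Between $E$ and $F$ they cross only constant states and expansion fans with $\tau\ge\tau_2^i$. If both shocks are post-sonic, the two trailing fans appear as a jump at $G$ that raises $r$ and lowers $s$. So the two curves form a front.

This completes the proof of Theorem \ref{main}. \qed

\section{Overtaking of transonic shocks}

\subsection{A sufficient condition}
\begin{prop}
If $\lambda(\tau_2^i)<2\min_{[\tau_0,\tau_2^i]}\lambda$, then {\rm(N)} holds in all the starred cases.
\end{prop}
\begin{proof}
Put $w_*=1/\lambda(\tau_2^i)$ and $w_0=1/\min_{[\tau_0,\tau_2^i]}\lambda$. All wave speeds are at most $1/w_*$, because $\lambda(\tau_1^e)=\lambda(\tau_2^e)<\lambda(\tau_2^i)$ and $\tau_0$ exceeds $\tau_1^e$ or is close to it. Cases 10--13 consist of a single round, numbered $0$. In case 4, let $1/w_n$ be the value of $\lambda$ in the constant state of round $n$.

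In any round but the last, both shocks have speeds between $1/w_n$ and $1/w_{n+1}$. So the two starting times of round $n$ differ by some $\Delta\le2(w_0-w_n)$. A 2-shock that starts at time $t_n$ satisfies $t\le t_n+w_n(1+z)$. The opposite wave must cross the strip before it is reflected, so its reflection satisfies $t\ge t_n-\Delta+2w_*+w_*(1+z)$. Overtaking would therefore force $w_0\ge2w_*$.
\end{proof}

\subsection{Non-existence without (N)}
Call a piecewise smooth supersonic solution of \eqref{strip} \emph{regular} if its shocks are admissible rarefaction shocks and if, under dilation about any point, it tends uniformly between the shocks to a self-similar solution of the same kind.

\begin{prop}\label{counter}
There are a gas and data in case 4, satisfying {\rm(A)}, {\rm(H1)} and hypothesis {\rm(H2)} of \cite{Lai}, for which no global regular solution exists.
\end{prop}
\begin{proof}
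\emph{Step 1: the data.}
Take any gas satisfying (A), and a Bernoulli constant so large that $A<\pi/8$ for $\tau\ge\tau_1^i$. Choose $\tau_2<\tau_2^i<\tau_4<\psi(\tau_2)$ so close together that $\Theta(\tau_0,\tau_2)=\Theta(\tau_2,\tau_4)<\pi/8$ for some $\tau_0\in(\tau_1^i,\tau_2)$.

Now alter $p$ for $\tau<\tau_0+\delta$, keeping (A), so that $-p'$ rises steeply from a small value at $\tau_0$. This makes $\lambda(\tau_0)$ as small as we please. For small $\delta$ it hardly changes $\mu(\tau_0,\tau_2)$ and $\Theta(\tau_0,\tau_2)$. Let $\theta_-=-\Theta(\tau_0,\tau_2)$, and let $\theta_+$ be small. Then (H1) holds, and so does (H2), which asks that $|\theta_\pm|+A<\pi/2$.

Solving Riemann problems gives a piecewise constant flow $\mathcal U_0$. The corner shocks collide and leave a state $\tau_3>\tau_2$, with $\tau_3\to\tau_2$ as $\theta_+\to0$. The outgoing 2-shock is reflected from the upper wall as a transonic shock from $\tau_3$ to a value near $\tau_4$, which we again call $\tau_4$. This shock follows the weak 1-shock from $\tau_2$ to $\tau_3$.

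As $\theta_+$ and $\lambda(\tau_0)$ tend to $0$, the collision point tends to the upper wall. The speeds of the two 1-shocks tend to $\mu(\tau_2,\tau_4)$ and to the smaller value $\lambda(\tau_2)$. So they merge at an interior point $Y$.

\emph{Step 2: no continuation at $Y$.}
The Riemann data at $Y$ are $(\theta_-,\tau_2)$ and $(\theta_+,\tau_4)$. Since $k(\tau_4,\tau_2)>1=k(\tau_2,\tau_2)$, Lemma \ref{k} gives, for small $\theta_+$,
\[
\theta_+-\theta_-=\Theta(\tau_2,\tau_3)+\Theta(\tau_3,\tau_4)<\Theta(\tau_2,\tau_4).
\]
Without compression shocks, the only wave that can run into $\tau_4>\tau_2^i$ is an expansion fan. So the middle state has $\tau_m\ge\tau_4$, and $\theta_+-\theta_-\ge W(\tau_2,\tau_4)=\Theta(\tau_2,\tau_4)$. This is a contradiction.

\emph{Step 3: a regular solution equals $\mathcal U_0$ before $Y$.}
We use the usual contraction argument; cf.\ \cite{LY}. A self-similar wave running into a state $a>\tau_1^i$ is either one of the waves $W(a,b)$ or a compression fan within $[\tau_1^i,\tau_2^i]$. Its signed turning angle is strictly increasing in the end state. So the Riemann problems that occur have at most one regular solution.

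Suppose a regular solution agrees with $\mathcal U_0$ up to a time $t_*<t_Y$, and let $O$ be a point with $t=t_*$. The two flows have the same self-similar limit at $O$. So near $O$ the solution has \emph{main} shocks tangent to those of $\mathcal U_0$, and finitely many others whose strength tends to $0$. All of them satisfy $\lambda_f<\mu<\lambda_b$.

In a sector bounded by the main shocks, let $\omega$ be the largest deviation of $r$ and $s$ from their limits, over a small triangle of determinacy. A backward characteristic crosses only shocks of the other family, and at a weak one its invariant changes by $o(\omega)$. Ahead of the main shocks it reaches $t=t_*$, so $\omega=0$ there. Behind them it reaches, after at most one reflection, either $t=t_*$ or a main shock. At such a shock the front state is constant, so by \eqref{diff} the deviation of the outgoing invariant is at most $\big(\frac{k_b-1}{k_b+1}+o(1)\big)\omega$. Hence $\omega=0$ in every sector, and the agreement extends beyond $t_*$.
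\end{proof}

\begin{rem}
Condition (N) can also fail in case 11. Let $\theta_+\to0$ and $\mu=\mu(\tau_0,\tau_2)$. By \eqref{d}, it fails when $\lambda(\tau_2)>\mu+2\mu^2/\lambda(\tau_0)$. This occurs if $-p'$ is nearly constant on $[\tau_1^i,\tau_2^i]$ apart from a tall narrow peak at $\tau_2^i$, and $\tau_0,\tau_2$ are close to $\tau_1^i,\tau_2^i$. When the reflected expansion reaches the shock, \eqref{diff} gives $dr_b=\frac{1-k_b}{1+k_b}\,ds_b<0$. So a compression wave is emitted, and neither \cite{Lai} nor the present paper treats such waves.
\end{rem}

\end{document}
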